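# Weakly repulsive SU(N) fermions on a chain have no Mott gap away from half filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** With one particle per site, the two-component Hubbard chain is a Mott insulator for any repulsion. For $N\ge3$ components a finite repulsion $U_c$ is expected to be necessary, but this expectation rests on bosonization and on numerical studies that have disagreed with each other. We prove that $U_c>0$ for every $N\ge3$. More generally, at any density other than half filling the weakly repulsive SU($N$) chain has no Mott plateau, and its ground-state Green function diverges at the Fermi point. The proof is a convergent renormalization-group analysis of the full lattice model, including backscattering and umklapp processes.

**Contents.** I. Introduction · II. Mott transition in higher-spin chains · III. Single renormalization step · IV. Forward scattering · V. Flow of the Hubbard chain · VI. Conclusion

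## I. Introduction

Much of our understanding of correlated fermions comes from a few simplified models. Among them the Hubbard chain [1] is special, since its two-component version is exactly solvable [2]. Ultra-cold alkaline-earth-like atoms have turned the number of components into an experimental parameter. Their collisions are almost independent of the nuclear spin, so they realize Fermi gases with SU($N$) symmetry, both in lattices and in one-dimensional tubes [3–5]. For $N\ge3$ the exact solution of the Hubbard chain is lost, and even basic features of its phase diagram have had to be inferred indirectly.

One such feature is singled out in the review of Dobrzyniecki and Sowiński [6]. At one particle per site, the Mott transition should move from $U_c=0$ for $N=2$ to a positive interaction for $N>2$. The review states this on the basis of field theory and simulations. Here we prove that $U_c>0$ for all $N\ge3$, and we extend the statement to every density except half filling.

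The article is arranged as follows. Section II introduces the model, recalls earlier work and states the results. Section III constructs one renormalization step. Section IV shows that forward scattering produces a family of exact fixed points. Section V follows the Hubbard chain along this family and completes the proof. Section VI is the conclusion.

## II. Mott transition in higher-spin chains

In units of the hopping amplitude the Hamiltonian reads

$$
H=\sum_j\Big[-\sum_{\sigma=1}^N\big(c^\dagger_{j\sigma}c_{j+1,\sigma}+\mathrm{h.c.}\big)+\frac U2\sum_{\sigma\ne\sigma'}n_{j\sigma}n_{j\sigma'}\Big].\tag{1}
$$

Let $e(\rho)$ be the ground-state energy per site in the thermodynamic limit, at $\rho$ particles per site. This function is convex. Its one-sided derivatives $\mu_\pm(\rho)$ define the Mott gap

$$
\Delta_c(\rho,U)=\mu_+(\rho)-\mu_-(\rho),\tag{2}
$$

which is the width of the density plateau as a function of the chemical potential. We put $U_c=\inf\{U>0:\Delta_c(1,U)>0\}$.

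### A. Earlier results

Assaraf *et al.* [7] argued by bosonization that umklapp scattering is irrelevant at weak coupling when $N>2$. Their Monte Carlo data gave $U_c\approx2.2$ for $N=3$. Buchta *et al.* [8] instead extrapolated a small nonzero gap from density-matrix renormalization and argued for $U_c\approx0$. Later simulations gave $U_c\approx1.1$ [9] and $U_c\approx1.9$ [10] for $N=3$. The question is hard to decide numerically, because the gap is expected to open with an essential singularity.

The closest rigorous results are those of Mastropietro [11] and of Benfatto, Falco and Mastropietro [12]. They constructed the weakly repulsive chain away from half filling for $N=2$, which excludes $\rho=1$. Mastropietro and Porta [13] treated any number of channels, under a condition on the Fermi momenta that excludes spin degeneracy. To our knowledge, no rigorous result covers (1) at weak coupling and zero temperature with $N\ge3$ and $\rho=1$.

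### B. Main results

**Theorem 1.** *Let $N\ge2$ and let $\mathcal D$ be a compact subset of $(0,N)\setminus\{N/2\}$. There is $U_0>0$ such that $\Delta_c(\rho,U)=0$ for all $\rho\in\mathcal D$ and $0<U<U_0$. In particular, $U_c>0$ for every $N\ge3$.*

We derive this from a statement about one-particle excitations. Write $H_\mu=H-\mu Q$, where $Q$ is the particle number. Consider the Gibbs states of $H_\mu$ on rings of $L$ sites at inverse temperature $L$. We call any of their limit points as $L\to\infty$ a *thermal ground state*. It is translation invariant, and its dynamics has a nonnegative generator, also denoted by $H_\mu$.

For $k_0\ne0$, the Green function $\hat G(k_0,k_1)$ of one component is defined by

$$
\int\frac{dk_1}{2\pi}|\hat\eta(k_1)|^2\hat G(k_0,k_1)=\Big\langle c(\eta)\frac1{ik_0+H_\mu}c^\dagger(\eta)\Big\rangle+\Big\langle c^\dagger(\eta)\frac1{ik_0-H_\mu}c(\eta)\Big\rangle\tag{3}
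$$

for all $\eta\in\ell^2(\mathbb Z)$.

**Theorem 2.** *Let $N\ge2$ and let $I$ be a compact subset of $(-2,2)\setminus\{0\}$. There are $U_0,c,C>0$ with the following property. For $\mu\in I$ and $0<U<U_0$ there are a thermal ground state and a momentum $p$, with $|\mu+2\cos p|\le NU$, such that*

$$
\operatorname*{ess\,sup}_{|k-(0,p)|\le\Lambda}|\hat G(k)|\ge c\,\Lambda^{-1+CU^2}\qquad\text{for all }0<\Lambda<1.\tag{4}
$$

### C. From the Green function to the plateau

We first show that Theorem 2 implies Theorem 1. As $U\to0$, $e(\rho)$ converges uniformly to $-(2N/\pi)\sin(\pi\rho/N)$. By convexity, $\mu_\pm(\rho)\to-2\cos(\pi\rho/N)$ uniformly on $\mathcal D$. Hence, for small $U$, all intervals $[\mu_-,\mu_+]$ lie in one admissible set $I$.

Suppose that $\Delta_c(\rho,U)>0$, and let $\mu$ be the midpoint of $[\mu_-,\mu_+]$. A thermal ground state minimizes the energy per site of $H_\mu$, because the entropy per site is bounded. Its density is therefore $\rho$, so it also minimizes the energy per site of $H_{\mu_+}$ and $H_{\mu_-}$.

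As in Ref. [14], minimality implies $\langle X^\dagger[H_{\mu_\pm},X]\rangle\ge0$ for every local $X$ of definite charge. Indeed, the local operation with Kraus operators $\sqrt t\,X$ and $(1-tX^\dagger X)^{1/2}$ changes the energy by $t\langle X^\dagger[H_{\mu_\pm},X]\rangle+O(t^2)$. If this were negative, applying the operation on a sparse periodic array would lower the energy per site.

For $X$ of charge $\pm1$ this gives $\langle X^\dagger[H_\mu,X]\rangle\ge\frac12\Delta_c\langle X^\dagger X\rangle$. Thus $H_\mu\ge\Delta_c/2$ in both charged sectors. Equation (3) and the anticommutation relations give $|\hat G|\le2/\Delta_c$, which contradicts (4) for small $U$. ∎

The rest of the paper proves Theorem 2.

## III. Single renormalization step

Fermionic perturbation theory converges on each momentum scale, because the contractions combine into determinants. This is the basis of the constructive approach to one-dimensional fermions [15]. As in Giuliani, Mastropietro and Rychkov [16], we treat the integration of one scale as an analytic map on a Banach space of interactions.

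### A. Convergent expansion

We use Grassmann fields $\psi_\alpha(x),\bar\psi_\alpha(x)$, with $x=(x_0,x_1)\in\mathbb R^2$ and $\alpha=(\omega,\sigma)$. Here $\omega=\pm$ labels the Fermi point. The statistical weight is $e^V$, where $V=\sum_{m\ge1}V_m$ and $V_m$ contains $m$ fields of each kind. If $K_m$ is the antisymmetric kernel of $V_m$, set

$$
\|V\|_{r,\kappa}=\sum_m r^{2m}\sup_{X_1}\int dX_2\cdots dX_{2m}\,|K_m|\,e^{\kappa\sqrt\ell}.
$$

The variable $X_i$ collects the position and the discrete labels of a leg. The length $\ell$ is that of the shortest connected network containing all the positions. Translation invariance is not assumed. Field-independent terms are dropped until Section V D.

Covariances are diagonal in $\alpha$, with $\Gamma(x)=\int\frac{d^2k}{(2\pi)^2}e^{ikx}\Gamma(k)$. We write $e^{\Delta_\Gamma}$ for Gaussian convolution and $\mathcal E_\Gamma V=\log e^{\Delta_\Gamma}e^V$.

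A covariance has *determinant bound* $b$ if $|\det(\langle u_i,u_j'\rangle\Gamma(x_i-y_j))_{i,j\le n}|\le b^{2n}$ for all points and all unit vectors $u_i,u'_j$. By Gram's inequality one may take $b^2=\int\frac{d^2k}{(2\pi)^2}|\Gamma(k)|$, or the corresponding momentum sum on a torus. We call this a Gram bound.

The forest formula [17] states that $\mathcal E_\Gamma=\mathcal E_{\Gamma,\Gamma}$, where

$$
\mathcal E_{\Gamma,\Gamma'}V=\sum_{l\ge1}\frac1{l!}\sum_T\int d\pi_T(t)\,e^{\Delta_{t\circ\Gamma'}}\prod_{(ij)\in T}\Delta^{ij}_\Gamma\ V(\psi_1)\cdots V(\psi_l)\Big|_{\psi_i=\psi}.\tag{5}
$$

Here $T$ runs over trees on $l$ vertices, and $\Delta^{ij}_\Gamma$ makes one contraction between copies $i$ and $j$. The probability measure $\pi_T$ is supported on positive semidefinite matrices $t$ with unit diagonal. The covariance $t\circ\Gamma'$ equals $t_{ij}\Gamma'$ between copies $i$ and $j$. We allow the loop covariance $\Gamma'$ to differ from the tree covariance $\Gamma$. Put $|\Gamma|_1=\max_\alpha\int|\Gamma_\alpha(x)|e^{\sqrt{|x|}}dx$.

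**Lemma 1.** *Let $r\ge1$ and $\frac12\le\kappa\le1$, and let $\Gamma'$ have determinant bound $b$.*

*(a) We have $\|e^{\pm\Delta_{\Gamma'}}V\|_{r,\kappa}\le\|V\|_{r+b,\kappa}$. The $l$-th term of (5) has $\|\cdot\|_{r,\kappa}$ norm at most $(C|\Gamma|_1)^{l-1}\|V\|^l_{r+b+1,\kappa}$.*

*(b) Change the covariances by amounts with $|\delta\Gamma|_1\le\tau$ and $|\delta\Gamma'(x)|\le\tau(1+|x|)$, where both loop covariances have Gram bound $b$. Then these expressions change by $O(\tau)$ in $\|\cdot\|_{r,1/2}$, uniformly for small $\|V\|_{r+b+2,1}$.*

*Proof.* Contracting a given set of $2j$ legs produces a determinant bounded by $b^{2j}$. Summing over such sets replaces $r$ by $r+b$.

The length $\ell$ of the result is at most the sum of the vertex lengths and the tree-line lengths. Since the square root is subadditive, we can integrate the tree from its leaves towards the fixed leg. This gives one factor $2|\Gamma|_1$ per line.

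Choosing $d_i$ legs of vertex $i$ for the tree costs $d_i!$ and one more unit of radius. There are $(l-2)!/\prod(d_i-1)!$ trees with these degrees and at most $4^l$ degree sequences. Also $\prod d_i\le2^l$. This proves (a).

For (b), interpolate linearly, which preserves the Gram bound, and differentiate. The derivative either replaces one tree line by $\delta\Gamma$ or inserts one contraction $\delta\Gamma'$. In the second case the factor $1+|x|$ is absorbed by half of the exponential weight. The choice of the two legs costs $Cl^2$ and one unit of radius. ∎

This formulation also covers a torus $\mathbb T$ with twisted boundary conditions. Let $\Gamma^\sharp$ be the covariance obtained by replacing the momentum integral with the sum over allowed momenta. An interaction invariant under the twisted periods defines a polynomial in the torus fields: integrate one position over a cell and the others over $\mathbb R^2$.

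Since $\Gamma^\sharp$ is the sum of the images of $\Gamma$, each tree line can be unfolded. Hence $\mathcal E_{\Gamma,\Gamma^\sharp}V$ represents exactly the effective interaction on the torus. We can therefore keep all kernels on $\mathbb R^2$. The bounds in (a) also hold for the field-independent term per unit volume.

### B. The map

Choose radial functions $\chi$ and $\hat\theta$ of Gevrey class $3/2$, with values in $[0,1]$. We require:

- $\chi=1$ for $|k|\le1$, and $\chi=0$ for $|k|\ge2$;
- $\hat\theta=1$ for $|k|\le3$, and $\hat\theta=0$ for $|k|\ge4$.

Fourier transforms of compactly supported symbols of this class decay as $e^{-c|x|^{2/3}}$. For a large scale ratio $\gamma$, put

$$
D_\omega(k)=ik_0+\omega k_1,\qquad P_0=\frac{\chi(k)}{D},\qquad P_1=\frac{\chi(\gamma k)}{D}.
$$

Write $[q]=\sum_\alpha\int\bar\psi_\alpha\, q_\alpha(-i\partial)\psi_\alpha$. In local terms such as this, each field is understood to be convolved with $\theta$. This has no effect on the momenta that are integrated.

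A weight $e^V$ with covariance $P$ is proportional to the weight $e^{V+[q]}$ with covariance $P_{(q)}=P/(1+qP)$. Integrating out all but a covariance $P'$ gives

$$
\Phi[P\to P';q]\,V=\mathcal E_{P_{(q)}-P'}\big(V+[q]\big).
$$

Let $\mathcal S_\zeta$ be the substitution $\psi(x)\mapsto(\zeta\gamma)^{-1/2}(\theta*\psi)(x/\gamma)$, and likewise for $\bar\psi$. We describe interactions in Wick-ordered form, $V=e^{-\Delta_{P_0}}F$, and define

$$
R_\zeta F=\mathcal S_\zeta\,e^{\Delta_{P_1/\zeta}}\,\Phi[P_0\to P_1/\zeta;(\zeta-1)D]\,e^{-\Delta_{P_0}}F.\tag{6}
$$

The covariance integrated in this step is

$$
\Gamma_\zeta=\frac1D\Big(\frac{\chi}{1+(\zeta-1)\chi}-\frac{\chi(\gamma\,\cdot)}\zeta\Big).
$$

It vanishes for $|k|\le1/\gamma$ and is a Gevrey symbol. For $\zeta$ near $1$, all covariances in (6) are bounded by $C/|k|$ and supported in a fixed disc. They and their variants used below have a Gram bound $b$ independent of $\gamma$. Fix $r=3b+8$ and write $\|\cdot\|=\|\cdot\|_{r,1}$.

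Let $\tilde{\mathcal B}$ be the space of interactions with finite norm. Let $\mathcal B$ be the subspace in which $K_1$ and $K_2$ are translation invariant. The *local part* of $F\in\mathcal B$ consists of the Taylor terms at zero momentum of $\hat K_1$ up to first order and of $\hat K_2$ at order zero. We call $F$ *irrelevant* if its local part vanishes.

**Lemma 2.** *There are constants $c_\theta,C_0$, independent of large $\gamma$, such that*

$$
\|\mathcal S_\zeta V_m\|_{r',1}\le\gamma^2\Big(\frac{c_\theta}{|\zeta|\gamma}\Big)^m\|V_m\|_{r',1/2}\quad(r'>0),\qquad\|\mathcal S_1\|\le C_0\gamma.
$$

*For irrelevant $w$ we have $\|\mathcal S_1w\|\le C_0\gamma^{-1}\|w\|$.*

*Proof.* The new kernel is $(\zeta\gamma)^{-m}\int K_m(x)\prod_i\theta(y_i-x_i/\gamma)\,dx$. We have $\ell(y)\le\ell(x)/\gamma+\sum_i|y_i-x_i/\gamma|$. Integrating over all but one of the $y_i$, and then over $x$, gives the first bound. This implies the second bound, and also the third for $m\ge3$.

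For $m\le2$, expand $\prod_i\theta(y_i-x_i/\gamma)$ about coinciding $x_i$. Use order zero for $m=2$ and order one for $m=1$. The Taylor terms integrate to zero when $w$ is irrelevant. The remainder carries a factor $(\ell/\gamma)^{3-m}$, and the powers of $\ell$ are absorbed by the weight. ∎

We now fix $\gamma$ large. Then $\mathcal S_\zeta$ is bounded from $\|\cdot\|_{1,1/2}$ to $\|\cdot\|_{Nr,1}$. By Lemma 1, $R_\zeta F$ is analytic near $(F,\zeta)=(0,1)$ with values in the latter norm. The extra factor $N$ allows us to apply spin rotations to the result, since they cost at most $\sqrt N$ per leg.

Wick ordering gives $R_1F=\mathcal S_1F+O(\|F\|^2)$. The operator $\mathcal S_1$ multiplies local quadratic terms without derivatives by $\gamma$ and fixes all other local terms.

Finally, for $F\in\mathcal B$, let $-z(F)$ be the coefficient of $ik_0$ in the diagonal quadratic symbols of $F$, averaged over $\alpha$. Define $\mathcal R:\mathcal B\to\tilde{\mathcal B}$ near $0$ by

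$$
\mathcal RF=R_{1+z(F)}F,\qquad\text{so that}\qquad\mathcal R'(0)F=\mathcal S_1\big(F+z(F)[D]\big).\tag{7}
$$

## IV. Forward scattering

The marginal density–density couplings can stay small only if their flow cancels to all orders. This cancellation was first derived from the exact solution of the Luttinger model [15]. Benfatto and Mastropietro [18] obtained it from Ward identities, and Ref. [13] extends it to many channels. We need it for the particular map (7), so we prove it directly. The Ward identity we use comes from a constant displacement of the Fermi points.

Let $\mathcal B_A$ consist of the fully translation-invariant interactions that conserve each of the $2N$ species. Let $\mathcal B_S\subset\mathcal B_A$ be the subspace invariant under spin permutations and under the reflection $(x_1,\omega)\to(-x_1,-\omega)$. Both spaces are preserved by $\mathcal R$.

Put $J_\alpha=\bar\psi_\alpha\psi_\alpha$ and $J_\omega=\sum_\sigma J_{\omega\sigma}$. The local part of $F\in\mathcal B_S$ is $\nu[1]-z[D]+\mathsf m(s,y)$, where $s=(\delta,g_4,g_2)$ and

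$$
\mathsf m(s,y)=\delta[\omega k_1]+\int\Big(g_4(J_+^2+J_-^2)+g_2J_+J_-+y\sum_\sigma J_{+\sigma}J_{-\sigma}\Big).
$$

We call $\mathsf m$ the *marginal part*. Its quartic terms can be written as $\frac12\sum g_{\alpha\beta}\int J_\alpha J_\beta$. The symmetric matrix $\mathsf g=(g_{\alpha\beta})$ has zero diagonal, by the Pauli principle.

**Proposition 3.** *For small $(s,y)$ there is an analytic family $F_*(s,y)=\mathsf m(s,y)+O(|s|^2+|y|^2)$ in $\mathcal B_S$, with marginal part $\mathsf m(s,y)$, such that $\mathcal RF_*=F_*$. At $y=0$ it is invariant under independent $\mathrm U(N)$ rotations at the two Fermi points.*

### A. Reduction to the marginal couplings

On the complement of the marginal terms, $\mathcal R'(0)$ multiplies $[1]$ by $\gamma$, annihilates $[D]$ and contracts the irrelevant part. So $1-\mathcal R'(0)$ is invertible there.

The implicit function theorem gives a unique small $F=F_*(s,y)$ with the prescribed marginal part such that $\mathcal RF-F$ is marginal. Solving the same equation in the $\mathrm U(N)\times\mathrm U(N)$-invariant subspace gives the last assertion of the proposition.

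Put $F'=\mathcal RF$, $\zeta=1+z(F)$ and $\epsilon=|s|+|y|$. It remains to show that $F'=F$.

### B. Displacement of the Fermi points

Completing the square gives

$$
\mathcal E_\Gamma(V+[q])(\psi)=\Big[\frac q{1-q\Gamma}\Big]+\big(\mathcal E_{\Gamma/(1-q\Gamma)}V\big)\Big(\frac\psi{1-q\Gamma}\Big).\tag{8}
$$

This identity and $\mathcal E_\Gamma\mathcal E_{\Gamma'}=\mathcal E_{\Gamma+\Gamma'}$ hold order by order. They therefore hold wherever the series converge.

They imply a composition law. Suppose that $\Gamma_1=P_{(q)}-P'$ vanishes on the support of $P''$. Then, at external momenta where $\Gamma_1=0$,

$$
\Phi[P'\to P'';q']\,\Phi[P\to P';q]=\Phi[P\to P'';q+q'].\tag{9}
$$

To see this, put $\Gamma_2=P'_{(q')}-P''$ and $\Gamma_3=P_{(q+q')}-P''$, and remove $[q']$ from both sides using (8). Where $\Gamma_1=0$ we have $\Gamma_2=\Gamma_3$, so the external factors agree. The remaining covariances are

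$$
\Gamma_1+\frac{\Gamma_2}{1-q'\Gamma_2}\qquad\text{and}\qquad\frac{\Gamma_3}{1-q'\Gamma_3}.
$$

They agree where $\Gamma_1=0$. Where $P''=0$, both equal $P_{(q)}$. These two cases cover all momenta, which proves (9).

Now choose a small displacement $\xi_\alpha\in\mathbb R^2$ for each species. For a symbol put $f^\xi_\alpha(k)=f_\alpha(k+\xi_\alpha)$, and shift the leg momenta of $V\in\mathcal B_A$ in the same way. Then $V^\xi\in\mathcal B_A$ and $(\mathcal E_\Gamma V)^\xi=\mathcal E_{\Gamma^\xi}V^\xi$. Define

$$
R_{\zeta,\xi}F=\mathcal S_\zeta\,e^{\Delta_{P_1/\zeta}}\,\Phi[P_0^\xi\to P_1/\zeta;\ \zeta D-D^\xi]\,\big(e^{-\Delta_{P_0}}F\big)^\xi .
$$

The covariance integrated here is

$$
\Gamma_{\zeta,\xi}=\frac{\chi^\xi}{(1-\chi^\xi)D^\xi+\zeta\chi^\xi D}-\frac{\chi(\gamma\,\cdot)}{\zeta D}.\tag{10}
$$

It is a Gevrey symbol, smooth in $\xi$, and zero for $|k|\le1/\gamma$. The shift multiplies a kernel by a phase, whose $\xi$-derivatives cost powers of $m\ell$. The spare radius and weight absorb these powers. So $R_{\zeta,\xi}$ is differentiable in $\xi$, and its derivative is analytic in $(F,\zeta)$.

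The displacement can be made in either of two consecutive steps:

$$
R_{\zeta,0}R_{\zeta,\xi}=R_{\zeta,\gamma\xi}R_{\zeta,0}.\tag{11}
$$

Indeed, undo the rescalings and the Wick ordering. Both sides then act on $V^\xi$ by two maps $\Phi$, which lead from $P_0^\xi$ to $P_2/\zeta^2$ with $P_2=\chi(\gamma^2k)/D$. On the left the intermediate covariance is $P_1/\zeta$, and on the right it is $P_1^\xi/\zeta$. In both cases the absorbed symbols add up to $\zeta^2D-D^\xi$.

For small $\xi$, the first integrated covariance vanishes on $|k|\le4/\gamma^2$. This disc contains all final external momenta and the support of $P_2$. The intermediate factors $\hat\theta$ equal one on all momenta used in the second step. Thus (9) proves (11).

Let $T^j_\beta(F)$ be the derivative of $R_{\zeta,\xi}F$ at $\xi=0$ with respect to the component $j\in\{0,1\}$ of $\xi_\beta$. Let $\mathcal A$ be the derivative of $R_\zeta$ on $\mathcal B_A$ at $F'$, with $\zeta$ held fixed. Differentiating (11) gives the Ward identity

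$$
\mathcal A\,T^j_\beta(F)=\gamma\,T^j_\beta(F').\tag{12}
$$

### C. Vanishing of the flow

Let $\nu_\alpha$ denote the value at $k=0$ of the quadratic symbol of species $\alpha$. We compute the matrices $\nu_\alpha(T^j_\beta)$ at $\zeta=1$, to first order in a marginal interaction $(\delta,\mathsf g)$. In this case $q=D-D^\xi=-D(\xi)$ is a constant for each species.

By (8), the quadratic terms contribute $\gamma(-D(\xi)+\delta\,\omega\xi_1)$ to $\nu$. The quartic terms contribute $-\gamma\sum_\beta g_{\alpha\beta}t_\beta$, where the tadpole is

$$
t=\int\frac{d^2k}{(2\pi)^2}\Big(\frac{\Gamma_{1,\xi}}{1-q\Gamma_{1,\xi}}+\frac{P_1}{(1-q\Gamma_{1,\xi})^2}\Big).
$$

At $\xi=0$ the integrand is odd. By (10), its first-order part is $(\xi\cdot\nabla\chi)/D$ plus radial functions, supported in an annulus, divided by $D^2$. The latter have zero angular average. Since $1/D=\bar D/|k|^2$, we find

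$$
t=-\frac{\overline{D(\xi)}}{4\pi}+O(|\xi|^2).
$$

With $d^0=i\mathbb 1$ and $d^1=\operatorname{diag}(\omega)$, the two matrices are therefore, to first order,

$$
-\gamma\Big(\mathbb 1+\frac{\mathsf g}{4\pi}\Big)d^0\quad(j=0),\qquad-\gamma\Big((1-\delta)\mathbb 1-\frac{\mathsf g}{4\pi}\Big)d^1\quad(j=1).\tag{13}
$$

On $\mathcal B_A$ we have $\mathcal A=\mathcal S_1+O(\epsilon)$. The eigenvalue $\gamma$ of $\mathcal S_1$ is isolated and has multiplicity $2N$. Its Riesz projection thus gives a map $\Pi:\mathcal B_A\to\mathbb C^{2N}$ and a matrix $\mathsf X$ such that

$$
\Pi=(\nu_\alpha)_\alpha+O(\epsilon),\qquad\Pi\mathcal A=\mathsf X\,\Pi .
$$

The matrices $\mathsf M^j(F)=\Pi T^j(F)=-\gamma d^j+O(\epsilon)$ are invertible. Equation (12) becomes

$$
\mathsf M^0(F')\,\mathsf M^0(F)^{-1}=\mathsf X/\gamma=\mathsf M^1(F')\,\mathsf M^1(F)^{-1}.
$$

Let $(\delta',\mathsf g')$ be the coefficients of the marginal interaction $F'-F$. By (13) and analyticity, the left side equals $\mathbb 1+\mathsf g'/4\pi$ and the right side equals $(1-\delta')\mathbb 1-\mathsf g'/4\pi$. Both errors are $O(\epsilon\|F'-F\|)$. Hence

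$$
\delta'\,\mathbb 1+\frac{\mathsf g'}{2\pi}=O(\epsilon\|F'-F\|).
$$

Since $\mathsf g'$ has zero diagonal, this gives $\|F'-F\|\le C\epsilon\|F'-F\|$. For small $\epsilon$ we conclude that $F'=F$, which proves Proposition 3. ∎

## V. Flow of the Hubbard chain

The lattice model differs from the fixed points of Section IV by backscattering, umklapp terms, band curvature and finite size. Backscattering is the most delicate, since it decays only logarithmically with the scale [19]. As in the two-component analysis [12], spin symmetry relates it to an anisotropy of the density–density couplings.

### A. Backscattering

The spin-exchange interaction is

$$
\mathcal O=\sum_{\sigma,\sigma'}\int\bar\psi_{+\sigma}\psi_{+\sigma'}\,\bar\psi_{-\sigma'}\psi_{-\sigma}.
$$

Let $\mathrm{Av}$ be the average over simultaneous $\mathrm U(N)$ rotations at both Fermi points. The average of $\sum_\sigma E_{\sigma\sigma}\otimes E_{\sigma\sigma}$, where the $E$'s are matrix units, is $(1+\text{swap})/(N+1)$. Therefore

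$$
u(s)=(N+1)\,\mathrm{Av}\,\partial_yF_*(s,0)-\partial_{g_2}F_*(s,0)
$$

has marginal part exactly $\mathcal O$, and $u(s)=\mathcal O+O(|s|)$.

Differentiating $\mathcal RF_*=F_*$ shows that $\mathcal R'(F_*(s,0))$ fixes both derivatives of $F_*$. This operator commutes with the rotations, so it also fixes $u(s)$. For $M(s,g)=F_*(s,0)+g\,u(s)$, Taylor's theorem gives

$$
\mathcal RM=M+g^2\mathcal Q+O\big((|s|+|g|)g^2\big),\tag{14}
$$

where $\mathcal Q$ is the second-order term of $\mathcal R$ evaluated at $\mathcal O$.

We need the coefficient of $\mathcal O$ in $\mathcal Q$. Before rescaling, Wick ordering makes this term equal to

$$
\tfrac12\big(e^{\Delta^{12}_{P_0}}-e^{\Delta^{12}_{P_1}}\big)\mathcal O(\psi_1)\mathcal O(\psi_2).
$$

Only diagrams with one line of each chirality contribute to $\mathcal O$. Because the propagators are odd, one contraction of the bilinears $\bar\psi A\psi$ and $\bar\psi B\psi$ produces $\bar\psi[A,B]\psi$ in the local part. The spin factor and the momentum integral are

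$$
\sum_{i,j,k,l}[E_{ij},E_{kl}]\otimes[E_{ji},E_{lk}]=2(1-N\,\text{swap}),\qquad\int\frac{d^2k}{(2\pi)^2}\frac{\chi(k)^2-\chi(\gamma k)^2}{D_+(k)D_-(-k)}=\frac{\ln\gamma}{2\pi}.
$$

The coefficient is thus $-a$, with $a=N\ln\gamma/2\pi>0$.

### B. The lattice model

Fix $\mu\in I$. Let the reference momentum $p\in(0,\pi)$ range over the interval $|\mu+2\cos p|\le NU$. For small $U$ it stays in a compact subset of $(0,\pi)\setminus\{\pi/2\}$. Put

$$
v=2\sin p,\qquad\varepsilon(k_1)=2\cos p-2\cos k_1,\qquad\lambda_n=\lambda\gamma^{-n},
$$

$$
D^{(n)}_\omega(k)=ik_0+\lambda_n^{-1}\varepsilon(\omega p+\lambda_nk_1/v).
$$

Choose $\lambda$ small, independently of $U$, so that $|D^{(n)}-D|\le|k|/2$ for $|k|\le4$ and

$$
16\lambda/v<\min\{\operatorname{dist}(2p,2\pi\mathbb Z),\ \operatorname{dist}(4p,2\pi\mathbb Z)\}.\tag{15}
$$

This is the only place where half filling must be excluded. From now on, constants may depend on $N,I,\gamma,\lambda$, but not on $U,L,p,n$.

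**First integration.** The Dyson series of the Gibbs state has propagator $G_0^\sharp$, where $G_0=1/(ik_0+\varepsilon)$. Its interaction is

$$
V_H=\int dx_0\sum_{x_1}\Big((\mu+2\cos p)\,\bar\psi\psi-\frac U2(\bar\psi\psi)^2\Big).
$$

Split $G_0=G_{\rm IR}+\Gamma_{\rm UV}$, with $G_{\rm IR}=G_0\sum_\omega\chi\big(k_0/\lambda,\ v(k_1-\omega p)/\lambda\big)$.

Pedra and Salmhofer [20] proved that the free thermal propagator $G_0^\sharp$ has a determinant bound independent of temperature and volume. Determinant bounds add, by the Laplace expansion, so the same holds for $\Gamma^\sharp_{\rm UV}$. The function $\Gamma_{\rm UV}(x)$ is bounded. Its symbol is Gevrey, with derivatives that are $O(k_0^{-2})$ at large $k_0$, so $|\Gamma_{\rm UV}|_1<\infty$.

Lemma 1(a) applies unchanged on $\mathbb R\times\mathbb Z$, with kernels that may contain delta functions. Integrating $\Gamma_{\rm UV}^\sharp$ gives an exact finite Grassmann representation of the partition function. It also represents the Green function at momenta where $\Gamma_{\rm UV}=0$. Indeed, the unnormalized expressions agree order by order in $V_H$, and both are analytic in its strength.

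Now Wick-order with respect to $G^\sharp_{\rm IR}$ and substitute

$$
\psi(x)=(\lambda/v)^{1/2}\sum_\omega e^{i\omega px_1}(\theta*\psi_\omega)(\lambda x_0,\lambda x_1/v).
$$

The resulting interaction is

$$
F_0=\frac{\mu+2\cos p-(N-1)Un_0}{\lambda}\,[1]+\frac Uv\Big(\mathcal O-\frac12\int(J_++J_-)^2\Big)+O(U^2).\tag{16}
$$

Here $n_0\in[0,1]$ is the free density per component. The oscillating first-order terms vanish by (15). The positive sign of $\mathcal O$ comes from exchanging two Grassmann fields in $-U(\bar\psi_+\psi_-)(\bar\psi_-\psi_+)$.

**Later steps.** Define $\mathcal R_n$ as in (6) and (7), with two changes. Replace $D$ by $D^{(n)}$ in the covariances and in the absorbed term. Use the torus covariances for Wick ordering and as loop covariances.

Then $F_{n+1}=\mathcal R_nF_n$ is the exact recursion on the torus $\mathbb T_n$ with sides $\lambda_nL$ and $\lambda_nL/v$. Let $n_*$ be the first $n$ with $\lambda_nL<1$. Since $|k_0|\ge\pi/(\lambda_nL)$, the covariance vanishes at $n=n_*$ and the integration ends.

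Every step preserves the following symmetries:

- $\mathrm U(N)$ rotations and the reflection;
- complex conjugation of the kernels combined with $x_1\to-x_1$;
- time translations;
- translation by $\lambda_n/v$, combined with the phases $e^{i\omega p}$.

Consider a kernel in which the chiralities of the incoming and outgoing legs differ in total by $j$. By the last symmetry, its total spatial momentum lies in $(v/\lambda_n)(\pm jp+2\pi\mathbb Z)$. For $m\le2$ we have $j\in\{0,\pm2,\pm4\}$, and the factors $\hat\theta$ bound the total momentum by $16$. By (15), both $j$ and the total momentum must vanish.

Thus $F_n\in\mathcal B$, and *all umklapp terms have at least six legs*. They are irrelevant in the sense of Lemma 2.

The symmetries leave a unique decomposition

$$
F_n=M(s_n,g_n)+\nu_n[1]+w_n,\tag{17}
$$

where $w_n$ is a multiple of $[D]$ plus an irrelevant term. The coordinates $s_n,g_n,\nu_n$ are real. Here we use that $M(s,g)$ has the conjugation symmetry for real arguments, by the uniqueness in Section IV A.

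**Comparison with $\mathcal R$.** Put $\tau_n=2^{-n}+2^{n-n_*}$. Replacing $D$ by $D^{(n)}$ changes the covariances by $O(\lambda_n)$ in the sense of Lemma 1(b).

Next replace the momentum integrals by sums, whose mesh is of order $h=1/(\lambda_nL)\le1$. The cells within $O(h)$ of the origin contribute $O(h)$, because $|k_0|\ge\pi h$. Elsewhere, the gradient of the integrand is at most $C(1+|x|)/|k|^2$. So the error is at most $Ch\ln(2/h)(1+|x|)\le C\tau_n(1+|x|)$. The same comparison of cells gives the uniform Gram bound.

Lemma 1(b) now gives $\mathcal R_n-\mathcal R=O(\tau_n)$ on a fixed complex ball. Both maps vanish at $0$, and

$$
\mathcal R_n'(0)F=\mathcal S_1\big(F+z(F)[D^{(n)}]\big).
$$

Cauchy's estimate therefore gives

$$
\|\mathcal R_nF-\mathcal RF\|\le C\tau_n\big(\|F\|^2+|z(F)|\big).\tag{18}
$$

The term $[D^{(n)}-D]$ is irrelevant, with norm bounded independently of $\gamma$. By Lemma 2, for our large $\gamma$ the vector $\mathcal R_n'(0)w_n$ is irrelevant and has norm at most $\frac14\|w_n\|$.

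### C. Control of all scales

Set

$$
\epsilon_n=|s_n|+|g_n|+|\nu_n|+\|w_n\|,\qquad E_n=\epsilon_n\big(g_n^2+|\nu_n|+\|w_n\|\big)+\tau_n\epsilon_n^2 .
$$

Expand $\mathcal R_nF_n$ about $M=M(s_n,g_n)$. Using (14), (18) and $z(M)=O(\epsilon_n^2)$, we get

$$
F_{n+1}=M+g_n^2\mathcal Q+\gamma\nu_n[1]+\mathcal R_n'(0)w_n+O(E_n).
$$

We read off the marginal coordinates and then subtract $M(s_{n+1},g_{n+1})$. This yields

$$
\begin{aligned}
|g_{n+1}-g_n+ag_n^2|&\le CE_n,\\
|s_{n+1}-s_n|+|\nu_{n+1}-\gamma\nu_n|&\le C(g_n^2+E_n),\\
\|w_{n+1}\|&\le\tfrac14\|w_n\|+C(g_n^2+E_n).
\end{aligned}\tag{19}
$$

Let $\bar g_n=1/(v/U+an)$.

**Proposition 4.** *There are constants $A,B$ such that, for small $U>0$ and every $L\ge1/\lambda$, some $p$ satisfies, for all $0\le n\le n_*$,*

$$
|s_n|\le AU,\qquad|g_n-\bar g_n|\le U^{1/2}\bar g_n+U^{3/2}2^{n-n_*},\tag{20}
$$

$$
|\nu_n|,\ \|w_n\|\le h_n:=B\big(\bar g_n^2+U^2\tau_n\big).\tag{21}
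$$

*Proof.* We choose $A$ first, then $B$, then $U_0$. Constants $C_A$ may depend on $A$ but not on $B$. By (16), the bounds on $s_0$, $g_0$ and $w_0$ hold for every $p$, and $|g_0-\bar g_0|\le CU^2$.

Assume (20) and (21) up to step $n$. For $j\le n$ and small $U$,

$$
g_j^2\le3\big(\bar g_j^2+U^2\tau_j\big),\qquad E_j\le C_A\big(BU\bar g_j^2+U^2\tau_j\big).\tag{22}
$$

*Forward couplings.* We have $\sum\bar g_j^2\le CU$ and $\sum\tau_j\le4$. Summing (19) gives $|s_{n+1}|\le C'U+C_ABU^2$, with $C'$ independent of $A$. Take $A=C'+1$.

*Irrelevant terms.* By (22), we can choose $B$ so that $C(g_n^2+E_n)\le h_n/4$ in (19). Since $h_n/2\le h_{n+1}\le2h_n$, we obtain $\|w_{n+1}\|\le h_{n+1}$.

*Backscattering.* Put $d_j=g_j-\bar g_j$. We have $\bar g_{j+1}=\bar g_j/(1+a\bar g_j)$, so the first line of (19) gives

$$
d_{j+1}=(\bar g_{j+1}/\bar g_j)^2d_j+e_j,
$$

$$
|e_j|\le C\big(E_j+d_j^2+\bar g_j^2|d_j|+\bar g_j^3\big)\le C_A\big(BU\bar g_j^2+U^2\tau_j\big).
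$$

Divide by $\bar g_{j+1}^2$ and sum. For the first part of $\tau_j$ use $\sum_j2^{-j}U^2/\bar g_{j+1}^2\le C$. For the second part use $\bar g_{n+1}\le\bar g_{j+1}$. The result is

$$
|d_{n+1}|\le C_A\bar g_{n+1}^2\big(1+BU(n+1)\big)+C_AU^22^{n+1-n_*}\le C_ABU\bar g_{n+1}+C_AU^22^{n+1-n_*}.
$$

This is smaller than the bound in (20) when $U$ is small.

*Fermi momentum.* We control $\nu_n$ by the nested-interval argument of Bleher and Sinai [21]. Each $\nu_n$ is continuous in $p$ wherever the previous bounds hold. Indeed, the smeared kernels depend continuously on $p$, locally uniformly in their positions. Each term of (5) preserves this property by dominated convergence, since the spare weight controls the tails uniformly. The series themselves converge uniformly.

At the two ends of the interval of $p$ we have $\mu+2\cos p=\pm NU$. There (16) gives $\pm\nu_0\ge U/\lambda-CU^2>h_0$. So there is a closed subinterval on which $|\nu_0|\le h_0$, and on whose ends $\nu_0$ equals $h_0$ and $-h_0$.

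Suppose we have such an interval at step $n$. Where $\nu_n=\pm h_n$, (19) gives $\pm\nu_{n+1}\ge(\gamma-\frac14)h_n>h_{n+1}$. Hence there is such a subinterval at step $n+1$. Any point of the last interval has the required properties. ∎

In particular, $\|F_n\|\le CU$ and $|z(F_n)|\le CU^2$. The total field renormalization $Z_n=\prod_{j<n}(1+z(F_j))$ therefore satisfies

$$
0<Z_n\le e^{CU^2n}.\tag{23}
$$

### D. The Green function

Let $\langle\cdot\rangle_n$ be the normalized Grassmann integral at step $n$. Let $:\!W\!:$ denote Wick ordering at that step, now including the constant term.

Take $W\in\tilde{\mathcal B}$ invariant under the torus periods. Add $tW$ to $F_n$ and differentiate one step at $t=0$, keeping $\zeta$ fixed. This gives

$$
\langle:\!W\!:\rangle_n=c(W)\,|\mathbb T_n|+\langle:\!W'\!:\rangle_{n+1}.
$$

At $F_n=0$ and $\zeta=1$ we would have $c(W)=0$ and $W'=\mathcal S_1W$. Lemmas 1 and 2 therefore give

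$$
|c(W)|\le CU\|W\|,\qquad\|W'\|\le(C_0\gamma+CU)\|W\|\le\tfrac12\gamma^2\|W\|.
$$

The volume shrinks by $\gamma^{-2}$ at each step, and the expectation vanishes at step $n_*$. Summing the geometric series, we obtain

$$
|\langle:\!W\!:\rangle_n|\le CU\|W\|\,|\mathbb T_n|.\tag{24}
$$

Choose a nonzero Gevrey function $\varphi\ge0$ with compact support in $\{|k|<1,\ k_0\ne0\}$. Apply (24) to the bilinear of the single species $(+,1)$ with symbol $f=D_+\varphi$.

Modes with $|k|<1$ have not been integrated before step $n$. They are the physical modes, rescaled. If $\hat G_L$ is the Matsubara Green function of the ring, (24) reads

$$
\frac1{|\mathbb T_n|}\sum_kf(k)\Big(\lambda_nZ_n\,\hat G_L(\lambda_nk_0,\ p+\lambda_nk_1/v)-\frac1{D_+^{(n)}(k)}\Big)=O(U).
$$

We have $\operatorname{Re}(D_+/D_+^{(n)})\ge2/3$ on the support of $\varphi$. For small $U$, fixed $n$ and large $L$, (23) then gives

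$$
\Big|\frac1{|\mathbb T_n|}\sum_kf(k)\,\hat G_L(\lambda_nk_0,\ p+\lambda_nk_1/v)\Big|\ge c\,\lambda_n^{-1+CU^2}.\tag{25}
$$

It remains to take $L\to\infty$. Choose a subsequence along which both the Gibbs states and $p=p(L)$ converge. Real-time correlations then converge, by the Lieb–Robinson bound [22]. They are boundary values of analytic functions bounded by one in strips of width $L$. So the imaginary-time Green functions converge pointwise at nonzero times.

By Poisson summation, the sum in (25) is the pairing of the position-space Green function, which is bounded by one, with a Schwartz function. Dominated convergence gives, for every $n$,

$$
\Big|\int\frac{d^2k}{(2\pi)^2}f(k)\,\hat G(\lambda_nk_0,\ p+\lambda_nk_1/v)\Big|\ge c\,\lambda_n^{-1+CU^2}.
$$

The arguments of $\hat G$ lie within $C\lambda_n$ of $(0,p)$, and the scales $\lambda_n$ form a geometric sequence. This proves (4), and with it Theorems 2 and 1. ∎

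## VI. Conclusion

We have shown that half filling is the only density at which an arbitrarily weak repulsion can open a Mott gap in the SU($N$) Hubbard chain. At one particle per site this gives $U_c>0$ for every $N\ge3$. It confirms the picture of Refs. [7, 9, 10] reported in the review [6], and it excludes a transition exactly at zero interaction. The mechanism is the one suggested by bosonization, now with all remainders controlled. Umklapp terms contract at every step, backscattering decays as the inverse logarithm of the scale, and the forward couplings stay of order $U$.

The result has definite limits. The threshold $U_0$ depends on $N$ and is not optimized, so it gives no useful numerical estimate of $U_c$. We have used the thermodynamic gap (2) and the infinite-volume Green function, and have not estimated the finite-size addition energies computed in simulations. We have also not addressed the insulating phase at large $U$, whose existence is not in dispute. Locating the transition, and proving its expected Kosterlitz–Thouless character, will require methods that reach intermediate coupling.

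**Keywords:** one-dimensional systems, higher-spin fermions, SU($N$) Hubbard model, Mott transition, constructive renormalization group
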